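\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Th}{\Theta}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Localizing the $SU(3)$ Casson invariant]{Localization and the $SU(3)$ Casson invariant\\ for spliced sums of torus knots}
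\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short computation of the $SU(3)$ Casson invariant of the spliced sum along torus knots of types $(2,q_1)$ and $(2,q_2)$. It equals $-4$ times the product of the $SU(2)$ Casson invariants of the knots. This corrects the constant $16$ in a theorem of Boden and Himpel. The proof localizes the invariant to finitely many representations and reads off their common sign from a $2\times2$ determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_1$ and $K_2$ be knots in $S^3$, with exteriors $X_i$, meridians $\mu_i$ and longitudes $\la_i$. The identifications $\mu_1=\la_2$ and $\la_1=\mu_2$ produce a homology sphere $M=X_1\cup_TX_2$, the spliced sum. Its $SU(2)$ Casson invariant is zero for all knots, by work of Boyer and Nicas \cite{BN} and of Fukuhara and Maruyama \cite{FM}. The invariant $\la_{SU(3)}$ of Boden and Herald \cite{BH1} and its integer valued version $\tau_{SU(3)}$, due to Boden, Herald and Kirk \cite{BHK}, behave differently.

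Suppose that $K_i$ is the $(2,q_i)$ torus knot, so that its Casson knot invariant is $\la'_{SU(2)}(K_i)=(q_i^2-1)/8$. Boden and Herald \cite{BH2} proposed a strategy for computing the $SU(3)$ invariant of such graph manifolds, one component of the representation variety at a time. Boden and Himpel \cite{BHi} pursued it by means of a general splitting formula for $su(n)$ spectral flow. Their main theorem asserts that the invariant is $16\,\la'_{SU(2)}(K_1)\la'_{SU(2)}(K_2)$.

That statement is false as printed. The invariant is a fixed multiple of the product, but the correct formula is
\[
\la_{SU(3)}(M)=\tau_{SU(3)}(M)=-4\,\la'_{SU(2)}(K_1)\,\la'_{SU(2)}(K_2).
\]
We prove this in Theorem \ref{main} for all odd $q_1,q_2$ of either sign. For two trefoils, for instance, exactly four conjugacy classes contribute, each with multiplicity one, so no choice of signs can give $16$. Remarks \ref{four} and \ref{sign} locate the two discrepancies. No result of \cite{BHi} is used below.

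The argument has two ideas. The first is that Goldman's twisting along $T$ \cite{G} extends to a vector field on the space of all connections which is orthogonal to the gradient of the Chern--Simons function. Adding this field to the gradient removes all but finitely many zeros and creates no new ones. This replaces the Euler characteristic argument of \cite{BH2,BHi}. It requires no transversality assumption and no description of the irreducible $SU(3)$ representations of the knot groups.

The second idea gives the sign. A torus knot exterior is locally a Riemannian product of a surface and a line, and for such a metric the odd signature operator of \emph{every} connection is complex linear. So the parity of the spectral flow measures only the failure of the two product structures to match along $T$, which is a matter of linear algebra. (Evenness of spectral flow on Brieskorn spheres goes back to Fintushel and Stern \cite{FS} and, for $SU(3)$, to Boden \cite{B}.) To separate the two sides we use the deformation of boundary conditions of Br\"uning and Lesch \cite{BL}; compare Kirk and Lesch \cite{KL}. We need no splitting formula, no family of boundary conditions over the representation variety of $T$, no Maslov indices, no paths of flat connections through bifurcation points, and no comparison with surgeries on the knots.

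Section \ref{Sec2} constructs the vector field. Sections \ref{Sec3} and \ref{Sec4} describe and count the representations that will survive. Sections \ref{Sec5} and \ref{Sec6} compute their cohomology and their sign, and Section \ref{Sec7} assembles the proof.

\section{A localization principle for 3-manifolds split along a torus}\label{Sec2}

We first recall the definitions from \cite{T,BH1,BHK}. Let $M$ be a homology sphere and let $n=2$ or $3$. An $SU(n)$ connection $A$ has odd signature operator
\[
D_A(f,b)=(d_A^*b,\ *d_Ab+d_Af),\qquad (f,b)\in\Omega^{0+1}(M;su(n)).
\]
Write $\SF(\Th,A)$ for its spectral flow from the product connection $\Th$, in the $(-\varepsilon,-\varepsilon)$ convention. The parity of this integer is gauge invariant.

The space $R^*(M,SU(n))$ of conjugacy classes of irreducible representations is the zero set of the vector field $A\mapsto *F_A\in\ker d_A^*$ on the (Sobolev completed) orbit space of irreducible connections. This field is Fredholm of index zero, and its determinant line is oriented by transport from $\Th$. Hence every compact open subset $Z$ of the zero set has an Euler number $e(Z)$. This is the signed count of the zeros near $Z$ of any $C^1$-small perturbation with nondegenerate zeros, whether or not the perturbation is a gradient. For a holonomy perturbation the sign of a zero is $(-1)^{\SF}$, the spectral flow being taken from $D_\Th$ to the perturbed operator.

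Each of $\la_{SU(3)}(M)$ and $\tau_{SU(3)}(M)$ is the signed count of irreducible zeros for a small generic holonomy perturbation, plus a weighted signed count of the nontrivial reducible zeros. For $\la_{SU(3)}$ the weight is $\frac12(\SF_{\C^2}(\Th,A)-4cs(\widehat A)+2)$, where $\widehat A$ is a nearby flat connection and $\C^2$ is the last summand of $su(3)=su(2)\oplus\R\oplus\C^2$. Suppose that
\begin{equation}\label{normal}
H^1(M;\C^2_\be)=0\quad\text{for every }\be\colon\pi_1M\to SU(2).
\end{equation}
Then reducible flat connections have no deformations out of $SU(2)$, so $R^*(M,SU(3))$ is compact. The weight is a constant $w_C$ near each component $C$ of $R^*(M,SU(2))$. The signed count of reducibles near $C$ is $e(C)$, because $\R\oplus\C^2$ contributes no first cohomology and even spectral flow. Finally, the correction term of $\tau_{SU(3)}$ vanishes under \eqref{normal}, by \cite[Theorem 4]{BHK}. Thus the definitions read
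\begin{equation}\label{defs}
\tau_{SU(3)}(M)=e\bigl(R^*(M,SU(3))\bigr),\qquad
\la_{SU(3)}(M)=\tau_{SU(3)}(M)+\sum_Cw_C\,e(C).
\end{equation}

Now let $M=X_1\cup_TX_2$ with $T=S^1\times S^1$. Choose a collar $[-1,1]\times T$ with first coordinate $u$, negative in $X_1$. Let $\chi(u)$ be a smooth function equal to $0$ near $-1$ and to $1$ near $1$, extended over $M$ by these constants. At each point of the collar, let $\hol_1(A)$ and $\hol_2(A)$ be the holonomies around the two coordinate circles based at that point. Fix $c_1,c_2\in\C$, let $\xi(A)$ be the orthogonal projection of $c_1\hol_1(A)+c_2\hol_2(A)$ to $su(n)$, and put
\[
v(A)=\xi(A)\,d\chi\in\Omega^1(M;su(n)).
\]
Like the gradient of a holonomy perturbation, $v$ is smooth in $A$ and gauge equivariant. If $A$ is flat, then $\xi(A)$ is parallel, so it is an element of $H^0(T;su(n)_A)$. Let $\Pi_A$ be the $L^2$ projection onto $\ker d_A^*$.

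\begin{prop}\label{local}
For $t\ne0$, the zeros of $*F_A+t\,\Pi_Av(A)$ are the flat connections $A$ such that
\begin{equation}\label{fixed}
\xi(A)\in H^0(X_1;su(n)_A)+H^0(X_2;su(n)_A).
\end{equation}
\end{prop}

\begin{proof}
On the torus $\{u\}\times T$, move a circle of the $j$th coordinate family in the other coordinate direction. By the formula for the variation of holonomy, the derivative of $\tr\hol_j(A)$ is, up to sign, the integral of $\tr(F_A\hol_j(A))$ along the circle. After a full turn the circle is back where it started, so
\[
\int_{\{u\}\times T}\tr\bigl(F_A\hol_j(A)\bigr)=0.
\]
Hence $*F_A$ is $L^2$-orthogonal to $v(A)$, for every connection $A$. By the Bianchi identity it is also orthogonal to $\Pi_Av(A)$. The sum therefore vanishes only when both terms do. For flat $A$, the form $\Pi_Av(A)$ is the harmonic representative of the Mayer--Vietoris coboundary of $\xi(A)$, and this is zero exactly when \eqref{fixed} holds.
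\end{proof}

\section{Representations of the spliced sum}\label{Sec3}

From now on $M$ is the spliced sum along the $(2,q_1)$ and $(2,q_2)$ torus knots, with $q_i$ odd and $|q_i|\ge3$. The group of the $(2,q)$ torus knot is $\langle x,y\mid x^2=y^q\rangle$. The element $z=x^2$ is central and is the class of a regular Seifert fiber. We have $\mu=xy^{(1-q)/2}$ and $\la=z\mu^{-2q}$, and $x$ is homologous to $\mu^q$. In $\pi_1T$ this gives
\begin{equation}\label{fibers}
z_1=\mu_1^{2q_1}\mu_2,\qquad z_2=\mu_1\mu_2^{2q_2}.
\end{equation}

Let $\al\colon\pi_1M\to SU(n)$ be nontrivial, with restrictions $\al_i$ to $\pi_1X_i$. \emph{Neither restriction is abelian.} Indeed, if $\al_1$ is abelian then it kills $\la_1=\mu_2$. A meridian normally generates the knot group, so $\al_2$ is trivial. Then $\al$ kills $\la_2=\mu_1$, and $\al_1$ is trivial too.

If $\be$ is an irreducible $U(2)$ representation of the knot group, then $\be(x)$ is not scalar but its square is. So $\be(x)$ is traceless, and
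\begin{equation}\label{center}
\be(z)=-\det\be(x)=-(\det\be(\mu))^q.
\end{equation}

\begin{lem}\label{su2}
The spliced sum satisfies \eqref{normal}.
\end{lem}

\begin{proof}
This is clear for the trivial representation. Otherwise both restrictions are irreducible, and $z_i$ acts on $\C^2$ as $-1$ by \eqref{center}. A central element acts trivially on group cohomology, so the aspherical spaces $X_1$, $X_2$ and $T$ have no cohomology with these coefficients. Now apply Mayer--Vietoris.
\end{proof}

Let $n=3$. If $\al_i$ is reducible, it has a unique invariant line $L_i$, and it is irreducible on $V_i=L_i^\perp$. On $L_i$ the longitude $\la_i$ acts trivially and $\mu_i$ acts by a scalar $m_i$. By \eqref{center},
\begin{equation}\label{zeig}
\al(z_i)=m_i^{2q_i}\ \text{ on }L_i,\qquad \al(z_i)=-m_i^{-q_i}\ \text{ on }V_i.
\end{equation}

\begin{defn}
A nontrivial representation $\al\colon\pi_1M\to SU(3)$ is \emph{mixed} if $\al_1$ and $\al_2$ are reducible and $L_1\neq L_2$.
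\end{defn}

Mixed representations are irreducible. They are those called type C2 in \cite{BHi}. About all the others we need only the following.

\begin{lem}\label{finite}
The $SU(3)$ representations of $\pi_1M$ that are not mixed have finitely many restrictions to $\pi_1T$, up to conjugacy.
\end{lem}

\begin{proof}
By \eqref{fibers}, $z_1$ and $z_2$ generate a subgroup of finite index in $\pi_1T$. By symmetry it is enough to show that $\al(z_1)^6=1$ when $\al$ is nontrivial and not mixed. If $\al_1$ is irreducible, this follows from Schur's lemma. Otherwise $z_2=\mu_1\la_1^{2q_2}$ acts on $L_1$ by $m_1$. If $\al_2$ is irreducible, it follows that $m_1^3=1$. If $\al_2$ is reducible, then $L_2=L_1$, and $m_1=1$ because $\mu_1=\la_2$. In both cases \eqref{zeig} gives the claim.
\end{proof}

\section{Counting the mixed representations}\label{Sec4}

\begin{prop}\label{count}
There are exactly $(q_1^2-1)(q_2^2-1)/16$ conjugacy classes of mixed representations. Each restricts to a sum of three distinct characters of $\pi_1T$.
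\end{prop}

\begin{proof}
Let $\al$ be mixed. The pair $(\mu_1,\mu_2)$ acts by $(m_1,1)$ on $L_1$ and by $(1,m_2)$ on $L_2$. If these characters were equal, $\pi_1T$ would act trivially on a plane, hence on $\C^3$, and $\al$ would be trivial. So $L_1\perp L_2$. Thus $\be_i=\al_i|_{V_i}$ is an irreducible $U(2)$ representation in which $\mu_i$ has eigenvalues $1$ and $\bar m_i$. Computing $z_1$ on $L_2\subset V_1$ and $z_2$ on $L_1\subset V_2$ from both \eqref{fibers} and \eqref{zeig}, we get
\begin{equation}\label{match}
m_2=-m_1^{-q_1},\qquad m_1=-m_2^{-q_2}.
\end{equation}

Conversely, take irreducible $\be_1,\be_2$ with such eigenvalues, satisfying \eqref{match}. Irreducibility forces $m_i\neq1$. Both representations $\al_i=\be_i\oplus(\det\be_i)^{-1}$ restrict on $T$ to the sum of the three distinct characters
\[
(m_1,1),\qquad(1,m_2),\qquad(\bar m_1,\bar m_2),
\]
so they glue to a mixed representation. Two gluings differ by an element of the maximal torus. This torus is the product of the two circles that centralize $\al_1$ and $\al_2$, so all gluings are conjugate. Hence mixed classes correspond bijectively to pairs of classes $([\be_1],[\be_2])$ as above.

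To list the $\be_i$, drop the index and write $m=-e^{2\pi\ii s/q}$ with $|s|<|q|/2$. Twisting by the character $\mu\mapsto\ii e^{\pi\ii s/q}$ identifies the possible $\be$ with the irreducible representations in the unit quaternions for which $\re\mu=-\sin(\pi s/q)$. These lie on Klassen's arcs \cite{K}, which are found as follows. By \eqref{center} we have $x^2=y^q=-1$. So $x$ is a pure unit quaternion and $y=\exp(\pi kp/q)$, where $p\neq\pm x$ is a pure unit quaternion and $k=|q|-2j$ with $1\le j\le(|q|-1)/2$. The conjugacy classes are parametrized by $j$ and $\langle x,p\rangle\in(-1,1)$, and
\[
\re\mu=\re\bigl(xy^{(1-q)/2}\bigr)=\pm\sin(\pi j/q)\,\langle x,p\rangle,
\]
with a sign depending only on $j$ and $q$. Thus there is exactly one $[\be]$ for each $j>|s|$.

Fix $j_1$ and $j_2$. We must count the points of the box $|s_1|<j_1$, $|s_2|<j_2$ that satisfy \eqref{match}, which now says that
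\[
n_1=s_1+s_2/q_2\quad\text{and}\quad n_2=s_2+s_1/q_1\quad\text{lie in }\tfrac12+\Z.
\]
Since $j_i/|q_i|<\frac12$, any solution has $|n_i|<j_i+\frac12$, and so $|n_i|\le j_i-\frac12$. Conversely, for such half-integers the contraction
$(s_1,s_2)\mapsto(n_1-s_2/q_2,\,n_2-s_1/q_1)$
maps the closed box into its interior, and its fixed point is the unique solution. There are therefore $4j_1j_2$ solutions. Sum over $j_1$ and $j_2$, using $\sum j_i=(q_i^2-1)/8$.
\end{proof}

\begin{rem}\label{four}
For $q_1=q_2=3$ the four classes have $m_1=\pm\ii$ and $m_1=e^{\pm3\pi\ii/4}$. The number in Proposition \ref{count} also appears in the proof of \cite[Theorem 5.2]{BHi}, as an intersection number of curves in a torus. There it is then multiplied by four, to allow for conjugating each $\al_i$ by a matrix that exchanges the two eigenlines in $V_i$. But these conjugations permute the three distinct characters, and afterwards $\al_1$ and $\al_2$ no longer agree on $T$.
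\end{rem}

\section{Cohomology calculations}\label{Sec5}

Fix a mixed representation and let $E$ be its flat adjoint bundle. Diagonalize it on $T$, and let $\ft\subset su(3)$ be the diagonal subalgebra. Over $X_i$,
\[
E=U_i\oplus W_i,\qquad U_i=\R\zeta_i\oplus su(V_i),\qquad W_i=\Hom(L_i,V_i),
\]
where the unit vector $\zeta_i\in\ft$ spans $H^0(X_i;E)$. Up to order, $\zeta_1$ and $\zeta_2$ are multiples of $\ii\,\mathrm{diag}(1,1,-2)$ and $\ii\,\mathrm{diag}(-2,1,1)$, so $\langle\zeta_1,\zeta_2\rangle^2=\frac14$. Choose $\kappa_i\in\ft\cap su(V_i)$ so that $(\zeta_1,\kappa_1)$ and $(\zeta_2,\kappa_2)$ are orthonormal bases of $\ft$ with the same orientation.

Since the three characters are distinct, $H^*(T;E)=H^*(T;\R)\otimes\ft$ and $H^*(T;W_i)=0$. In particular, every class in $H^*(X_i;W_i)$ has a representative that vanishes on the collar. We identify $H^1(T;\R)$ with $H_1(T;\R)$ by Poincar\'e duality. The classes vanishing on a given curve are then the multiples of that curve.

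\begin{lem}\label{image}
Restriction to $T$ maps $H^1(X_i;U_i)$ isomorphically onto the Lagrangian plane $N_i\subset H^1(T;E)$ with basis $\la_i\otimes\zeta_i,\ z_i\otimes\kappa_i$.
\end{lem}

\begin{proof}
The trivial summand gives $\la_i\otimes\zeta_i$. Let $a$ be a cocycle with values in $su(V_i)$. As $z$ is central and acts trivially, $a(z)$ is an invariant vector, hence zero. So $a$ is a cocycle of $\Z/2*\Z/q_i$. It is given by arbitrary vectors $a(x)$ and $a(y)$ in the planes of rotation of $x$ and $y$. Therefore $\dim H^1(X_i;su(V_i))=2+2-3=1$. By Poincar\'e duality the image in the plane $H^1(T;\R)\otimes\kappa_i$ is a line, and we have seen that its elements vanish on $z_i$.
\end{proof}

For $G\in SL(H_1(T;\R))$, the cup product pairing between the given bases of $N_1$ and $GN_2$ has determinant
\[
\delta(G)=\tfrac14(\la_1\cdot G\la_2)(z_1\cdot Gz_2)+\tfrac34(\la_1\cdot Gz_2)(z_1\cdot G\la_2).
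\]
It is nonzero exactly when $N_1\cap GN_2=0$. We have $z_1=\la_1+2q_1\la_2$, $z_2=\la_2+2q_2\la_1$ and $\la_1\cdot\la_2=\pm1$. Hence
\begin{equation}\label{start}
\delta(\mathrm{Id})=\tfrac14(1-4q_1q_2)+\tfrac34=1-q_1q_2.
\end{equation}
If instead $G\la_2\in\R\la_1$ and $Gz_2\in\R z_1$, then
\begin{equation}\label{end}
\delta(G)=-\tfrac34(\la_1\cdot z_1)(\la_2\cdot z_2)=3q_1q_2.
\end{equation}
These two numbers have opposite signs. This will be the source of the minus sign in the theorem.

Since $\zeta_1,\zeta_2$ span $\ft$ and $N_1\cap N_2=0$, the Mayer--Vietoris sequence gives
\begin{equation}\label{H1}
H^1(M;E)\cong\cK:=H^1(X_1;W_1)\oplus H^1(X_2;W_2).
\end{equation}
This space need not vanish (it does not for $q_1=q_2=5$ and $m_1=e^{\pi\ii/3}$), but we will not have to compute it.

\section{The parity of the spectral flow}\label{Sec6}

\begin{prop}\label{odd}
If $A$ is a flat connection with mixed holonomy, then $\SF(\Th,A)$ is odd.
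\end{prop}

We use two elementary facts about paths of real self-adjoint Fredholm operators. First, a path that commutes with a complex structure has even spectral flow. Second, if the ends are invertible, then $(-1)^{\SF}$ compares the canonical orientations of the determinant line at the two ends. In particular, suppose the path has the form $P_s|_{\ker Q_s}$, where $P_s$ is surjective and Fredholm and $Q_s$ maps onto a finite dimensional space. Then the spectral flow is odd exactly when $\det(Q_s|_{\ker P_s})$, computed in continuous bases, has opposite signs at the ends.

Choose a metric on $M$ which is a product on the collar, with $T=\partial X_1$ flat of area one. Choose a gauge in which $A$ is diagonal with constant coefficients on the collar. This is possible because every map $T\to SU(3)$ is null-homotopic. Write $d$ for $d_A$.

Regard $\Lambda^0\oplus\Lambda^1$ as a bundle of quaternion algebras. For any connection $B$ we then have $D_B=\sum_je_j\nabla^B_{e_j}$, where an orthonormal frame $e_j$ acts by left multiplication. On the collar write $\phi=(f,b)$ as a triple $(f,b_T,g)$, where $b=b_T+g\,du$. There
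\[
D_A=du\,(\partial_u+S),\qquad S(f,b_T,g)=(*db_T,\ -{*df}-dg,\ -d^*b_T),
\]
with the operators in $S$ taken on $T$. The kernel of $S$ is
\[
\cH=\bigl(\R\oplus H^1(T;\R)\oplus\R\,du\bigr)\otimes\ft.
\]

Cut $M$ along $T$. For a form $\phi_i$ on $X_i$, let $\phi_i^+,\phi_i^-,\phi_i^0$ be the components of its boundary value in the positive, negative and zero spectral subspaces of $S$. For $r\in[0,1]$ and $G\in SL(H^1(T;\R))$, acting on the middle summand of $\cH$, impose the boundary condition
\begin{equation}\label{bc}
\phi_1^-=r\phi_2^-,\qquad\phi_2^+=r\phi_1^+,\qquad\phi_1^0=G\phi_2^0.
\end{equation}
This is the deformation of \cite{BL} from the transmission condition to one of Atiyah--Patodi--Singer type. It is elliptic, because at the level of symbols solutions have $\phi_1^+=\phi_2^-=0$. It is self-adjoint, because Green's form pairs the positive subspace with the negative one and is preserved by $G$ on $\cH$. Neither property depends on terms of order zero. So \eqref{bc}, with $S$ always formed from $A$, makes $D_B$ a self-adjoint Fredholm operator for \emph{every} connection $B$, depending continuously on the data \cite{BL,BLP}.

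For $(r,G)=(1,\mathrm{Id})$ we recover $D_B$ on $M$. For $r=0$ the two sides are coupled only through $\cH$. Their metrics can then be varied independently, provided each remains a product on the collar with flat boundary of area one, and each side uses its own $S$.

\begin{lem}\label{decouple}
\begin{enumerate}
\item For $G=\mathrm{Id}$ and every $r\in[0,1]$, the kernel of $D_A$ under \eqref{bc} has dimension $\dim\cK$.
\item On $U_1$-valued forms on $X_1$ with $\phi_1^-=0$, and on $U_2$-valued forms on $X_2$ with $\phi_2^+=0$, the operator $D_A$ is surjective. The map $\phi_i\mapsto\phi_i^0$ takes its kernel isomorphically onto $\cL_i=\R\zeta_i\oplus N_i\oplus\R\kappa_i\,du$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\cH^\perp$ is the orthogonal sum of two $S$-invariant subspaces. One consists of its triples $(f,b_T,0)$ with $b_T$ coexact, and the other of its triples $(0,b_T,g)$ with $b_T$ exact. Denote the corresponding components of a boundary value by $\phi'$ and $\phi''$. For $\psi=\phi'$ or $\phi''$ and $R=S^{\pm1}$, condition \eqref{bc} gives
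\[
\langle R\psi_2,\psi_2\rangle-\langle R\psi_1,\psi_1\rangle
=(1-r^2)\bigl(\langle R\psi_2^-,\psi_2^-\rangle-\langle R\psi_1^+,\psi_1^+\rangle\bigr)\le0.
\]

(1) Suppose $D_A\phi=(0,*\omega)$, where $\omega$ is a closed 2-form vanishing near $T$. By Stokes' theorem,
\begin{equation}\label{stokes1}
\|df\|^2=\int_T\langle f_2,db_2\rangle-\int_T\langle f_1,db_1\rangle
=\tfrac12\bigl(\langle S\phi_2',\phi_2'\rangle-\langle S\phi_1',\phi_1'\rangle\bigr)\le0.
\end{equation}
So $df=0$, and $\omega=db$ is exact on each side. The dimension of the cokernel is therefore at least that of $H^2(X_1;W_1)\oplus H^2(X_2;W_2)$, which is $\dim\cK$ by duality.

Now let $\omega=0$. The $f_i$ are parallel and agree on $T$, so they vanish. The $b_i$ are closed and coclosed and have the same class on $T$, so $([b_1],[b_2])\in\cK$. Since $d^*b_i=0$, the common harmonic part of $g_1$ and $g_2$ is orthogonal to both $\zeta_i$, hence zero. If $b_i=dk_i$ on both sides, it follows that
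\begin{equation}\label{stokes2}
\|b\|^2=\int_T\langle k_1,g_1\rangle-\int_T\langle k_2,g_2\rangle
=\tfrac12\bigl(\langle S^{-1}\phi_2'',\phi_2''\rangle-\langle S^{-1}\phi_1'',\phi_1''\rangle\bigr)\le0.
\end{equation}
So the kernel injects into $\cK$. Kernel and cokernel have the same dimension, and (1) follows.

(2) Apply the same two identities to one side alone. By \eqref{stokes1}, a solution has $f$ parallel and $b$ closed and coclosed. So $\phi_i^0\in\cL_i$, by Lemma \ref{image}. If $\phi_i^0=0$, then $f=0$, the form $b$ is exact by the same lemma, and $b=0$ by \eqref{stokes2}. Thus the kernel injects into $\cL_i$. Adding the condition $\phi_i^0=0$ gives the adjoint problem, so $D_A$ is also surjective. Its index is $\frac12\dim\cH=4$, because confining $\phi_i^0$ to a Lagrangian subspace makes it self-adjoint. Since $\dim\cL_i=4$, this proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{odd}]
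The exterior $X_i$ fibers over the circle with monodromy of finite order. The fiber surface has boundary $\la_i$, and the orbits of the suspension flow are the Seifert fibers. Choose an invariant metric on the fiber surface, cylindrical near its boundary. This gives $X_i$ a locally product metric, which we scale so that the boundary has area one. Let $\eta_i$ be the parallel unit 1-form in the direction of the flow.

On $T$, the form $\eta_i$ vanishes on $\la_i$ and the form $*\eta_i$ vanishes on $z_i$, where $*$ is the Hodge star of the metric that $T$ inherits from $X_i$. Define $G_1$ by
\[
G_1\eta_2=\eta_1,\qquad G_1(*\eta_2)=*\eta_1.
\]
It has determinant one, as $\int_T\eta_i\wedge*\eta_i=1$, and \eqref{end} applies to it.

Deform the boundary problem in two stages. First let $r$ go from $1$ to $0$ with $G=\mathrm{Id}$. Then, with $r=0$, move the metrics to those just chosen and move $G$ from $\mathrm{Id}$ to $G_1$. Together with a path of connections $B$ from $\Th$ to $A$, this gives a square of self-adjoint operators. The spectral flow around its boundary is zero, and one side contributes $\SF(\Th,A)$. We examine the other three.

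\emph{The side $B=\Th$ is even.} The space $su(3)=\ft\oplus\C^3$ has a complex structure commuting with the maximal torus, since $\dim\ft=2$. It commutes with $D_\Th$, $S$ and $G$.

\emph{The side at the end of the deformation is even.} Let $J$ be right multiplication by $\eta_i$ on $X_i$. Then $J^2=-1$. Since $\eta_i$ is parallel, $J$ commutes with every $D_B$ and with $S$. On $\cH$ it sends $1\mapsto\eta_i$ and $du\mapsto*\eta_i$, so $G_1$ intertwines its two actions. Thus $J$ preserves \eqref{bc}.

\emph{The side $B=A$ is odd.} The first stage has no spectral flow, by Lemma \ref{decouple}(1). In the second stage the $W_1$- and $W_2$-valued forms split off, and on them the operator is complex linear. By Lemma \ref{decouple}(2), the second of our two facts applies to what remains, with $P=D_A$ and $Q\phi=\phi_1^0-G\phi_2^0$. The finite dimensional map is
\[
\cL_1\oplus\cL_2\to\cH,\qquad(\ell_1,\ell_2)\mapsto\ell_1-G\ell_2.
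\]
On the first and last summands of $\cH$ this is a fixed isomorphism. So its determinant is a nonzero constant times $\delta(G)$, and it changes sign by \eqref{start} and \eqref{end}.
\end{proof}

\begin{rem}\label{sign}
It matters that the two basis vectors of $N_i$ involve different curves, $\la_i$ and $z_i$. In the irreducible case of \cite[Theorem 6.3]{BHi}, the central direction $\zeta_i$ is assigned the same slope as $\kappa_i$, although it spans a trivial summand of the coefficients. This is why the finite dimensional term in \cite[(7.4)]{BHi} appears to be even.
\end{rem}

\section{The $SU(3)$ Casson invariant of the spliced sum}\label{Sec7}

Take $\mu_1$ and $\mu_2$ as the coordinate circles of Section \ref{Sec2}. By Lemma \ref{finite} and Proposition \ref{count}, only finitely many characters $(a_1,a_2)$ of $\pi_1T$ occur in $SU(3)$ representations of $\pi_1M$, and these include the characters occurring in $SU(2)$ representations. Choose $(c_1,c_2)$ so that $\im(c_1a_1+c_2a_2)$ takes distinct values on them. This excludes only finitely many real hyperplanes in $\C^2$.

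\begin{prop}\label{zeros}
Let $t>0$ be small. For $n=2$ the field $*F_A+t\,\Pi_Av(A)$ has no irreducible zeros. For $n=3$ its irreducible zeros are the mixed classes, and each is nondegenerate with sign $(-1)^{\SF(\Th,A)}$.
\end{prop}

\begin{proof}
Let $A$ be flat with nontrivial holonomy $\al$. By the choice of $c_1,c_2$, each $\al(\mu_i)$ is a polynomial in $\xi(A)$. If $\xi(A)$ commuted with the image of $\al_i$, then so would the normal generator $\al(\mu_i)$, and $\al_i$ would be abelian. Hence $\xi(A)$ lies in neither $H^0(X_i;su(n)_A)$. So \eqref{fixed} forces these two spaces to be nonzero and distinct, which means that $n=3$ and $\al$ is mixed. Conversely, a mixed representation satisfies \eqref{fixed}, because $\zeta_1,\zeta_2$ span $\ft$. By Proposition \ref{local}, the zeros are as claimed.

At a mixed $A$, write $\xi(A)=\sigma_2-\sigma_1$, where $\sigma_i$ is a nonzero multiple of $\zeta_i$. Then $v(A)=d_A\sigma$ for $\sigma=(1-\chi)\sigma_1+\chi\sigma_2$. For every connection $B$ we have $\Pi_Bv(B)=\Pi_B(v(B)-d_B\sigma)$, and the expression in parentheses vanishes at $B=A$. So the derivative of $\Pi_Bv(B)$ at $A$ is
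\[
Y(a)=\Pi_A\bigl(Dv(a)+[\sigma,a]\bigr).
\]
By gauge equivariance, $Y$ kills exact forms. Represent a class in the summand $H^1(X_i;W_i)$ of \eqref{H1} by a closed form $a$ supported in $X_i$ away from the collar. Then $Dv(a)=0$ and $Y(a)=\Pi_A[\sigma_i,a]$. Thus $Y$ preserves the harmonic forms and acts on them as $\ad\sigma_1\oplus\ad\sigma_2$. This map has no real eigenvalue, because $\ad\sigma_i$ is a nonzero imaginary scalar on $W_i$.

The harmonic forms are the kernel of the self-adjoint operator $*d_A$ on $\ker d_A^*$, and $(1-s)Y+s$ is invertible on them for all $s\in[0,1]$. For small $t>0$, the operators
\[
*d_A+t\bigl((1-s)Y+s\bigr),\qquad 0\le s\le1,
\]
are therefore all invertible on $\ker d_A^*$. They join the linearization of our field to $*d_A+t$, whose sign is $(-1)^{\SF(\Th,A)}$.
\end{proof}

\begin{thm}\label{main}
Let $q_1,q_2$ be odd integers, and let $M$ be the spliced sum along the torus knots $K_1$ and $K_2$ of types $(2,q_1)$ and $(2,q_2)$. With $\la'_{SU(2)}$ equal to $1$ on the trefoil,
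\[
\la_{SU(3)}(M)=\tau_{SU(3)}(M)=-\frac{(q_1^2-1)(q_2^2-1)}{16}
=-4\,\la'_{SU(2)}(K_1)\,\la'_{SU(2)}(K_2).
\]
\end{thm}

\begin{proof}
If some $q_i=\pm1$, then $M=S^3$ and every term is zero. Otherwise \eqref{defs} holds by Lemma \ref{su2}, and we compute its Euler numbers with the field of Proposition \ref{zeros}. Every $e(C)$ vanishes, so the two invariants agree. Their common value is the sum of $(-1)^{\SF(\Th,A)}$ over the mixed classes. Each term is $-1$ by Proposition \ref{odd}, and Proposition \ref{count} gives the number of terms.
\end{proof}

\end{document}
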